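\documentclass[numbers=enddot,12pt,final,onecolumn,notitlepage]{scrartcl}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ssum}{sum}

\begin{document}

\title{An inductive proof of the Specht module spectrum of
somewhere-to-below shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
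\maketitle

\begin{abstract}
\textbf{Abstract.} Grinberg has found the eigenvalues of every linear
combination of the \emph{somewhere-to-below shuffles}
$t_1,t_2,\ldots,t_n\in\kk[S_n]$ on every Specht module. We deduce his theorem,
by induction on $n$, from an elementary identity in $\ZZ[S_n]$. The proof takes
place inside the module and needs no earlier result on these shuffles. As a
consequence, we also recover his description of the Fibonacci filtration of
$\kk[S_n]$ over any commutative ring.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\cite{Gri}. That theorem concerns the \emph{somewhere-to-below shuffles}
\[
t_\ell:=\sum_{j=\ell}^{n}\cyc_{\ell,\ell+1,\ldots,j}\in\kk[S_n]
\qquad(1\le\ell\le n)
\]
of Grinberg and Lafreni\`ere \cite{GL}. Here, $\kk$ is a commutative ring, and
$\cyc_{\ell,\ell+1,\ldots,j}$ is the cycle
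$\ell\mapsto\ell+1\mapsto\cdots\mapsto j\mapsto\ell$. Their eigenvalues are
indexed by the subsets $I$ of $\{1,2,\ldots,n-1\}$ that are \emph{lacunar},
i.e., have no two consecutive elements. To each such $I$ belong integers
$m_{I,1},\ldots,m_{I,n}$ and a symmetric function
$z_I=\sum_\lambda c_I^\lambda s_\lambda$, which we define in Subsection
\ref{subsec.lac}.

\begin{theorem}[part of Theorem \ref{thm.eigs}]
Let $\lambda$ be a partition of $n$, and let $\omega_1,\ldots,\omega_n\in\kk$.
The characteristic polynomial of $\omega_1t_1+\cdots+\omega_nt_n$ on the Specht
module $\cS^\lambda$ is
\[
\prod_{I\text{ lacunar}}
\bigl(x-(\omega_1m_{I,1}+\cdots+\omega_nm_{I,n})\bigr)^{c_I^\lambda}.
\]
\end{theorem}

The proof in \cite{Gri}, which is the only earlier one known to us, goes through
the \emph{Fibonacci filtration} of $\kk[S_n]$. It takes from \cite{GL} the action
of the $t_\ell$ on this filtration \cite[Theorem 8.1]{GL} and the ranks of the
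subquotients \cite[Theorem 13.1]{GL}; the latter come from a specially
constructed basis of $\kk[S_n]$. It then identifies the subquotients as
representations of $S_n$, and transfers the filtration to $\cS^\lambda$.

Our proof needs none of these steps. Let $\nabla_i$ be the sum of all
permutations of $\{i,i+1,\ldots,n\}$, and let $K_i$ be its kernel on a
representation $V$ of $S_n$. The layer $K_i/K_{i+1}$ is a representation of
$S_{i-1}$. We observe that $t_1,\ldots,t_{i-1}$ act on this layer as the
somewhere-to-below shuffles \emph{of the smaller group} $S_{i-1}$, while
$t_i,\ldots,t_n$ act as scalars. Thus we can use induction, provided that we
treat all representations $V$ at once. Lacunarity appears because the induction
passes from $n$ to $i-1\le n-2$, and the multiplicities come from Frobenius
reciprocity. The whole argument is in Section \ref{sec.spec}.

The other main result of \cite{Gri}, which is used there to prove the first, now
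follows from our induction by a rank count. We carry this out in Section
\ref{sec.fib}, which is not needed for the eigenvalues.

\paragraph{Sources}
Theorems \ref{thm.eigs} and \ref{thm.fib} are due to Grinberg \cite{Gri}, and we
largely keep his notation. The ideas of using invariants of Young subgroups and
of cutting the sum $t_\ell$ in two occur in \cite[\S 7]{GL}. Filtering a module
by annihilators, and deducing diagonalizability from an annihilating polynomial,
are done in \cite[\S 4]{Gri}. Lemma \ref{lem.nabla} \textbf{(b)} is a standard
coset decomposition (cf.\ \cite[Exercise 3.6.1]{sga}). Lemmas \ref{lem.shift}
and \ref{lem.surj} follow \cite[\S 3]{Gri} and are reproved here. What we add is
the reduction from $S_n$ to $S_{i-1}$, and the rank count.

\section{Definitions and notations}

\subsection{Basics}

Throughout, $\kk$ is a commutative ring and $n\ge0$ is an integer. We write
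$[a,b]:=\{x\in\ZZ\mid a\le x\le b\}$ and $[b]:=[1,b]$. Permutations are composed
from right to left. With $s_j:=\cyc_{j,j+1}$, we thus have
\begin{equation}\label{eq.cyc}
\cyc_{\ell,\ldots,j}=s_\ell s_{\ell+1}\cdots s_{j-1}.
\end{equation}
For $B\subseteq[n]$, let $S_B$ be the subgroup of $S_n$ that fixes everything
outside $B$. For $p\le n$, we identify $S_p$ with $S_{[p]}$.

A superscript $(p)$ means that an object is formed with $p$ in place of $n$. For
instance, $t_\ell^{(p)}=\sum_{j=\ell}^{p}\cyc_{\ell,\ldots,j}$. We read
$t_{p+1}^{(p)}$ as the empty sum $0$.

\subsection{Lacunar sets}\label{subsec.lac}

Let $\Lambda$ be the ring of symmetric functions over $\ZZ$. Let $h_p$ be the
complete homogeneous symmetric functions, $s_\lambda$ the Schur functions, and
$\langle\cdot,\cdot\rangle$ the inner product for which the $s_\lambda$ are
orthonormal. For $p\ge2$, put $z_p:=h_1h_{p-1}-h_p=s_{(p-1,1)}$.

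Let $I\subseteq[n-1]$ be lacunar. Write $I\cup\{n+1\}=\{i_1<i_2<\cdots<i_r\}$,
and put $i_0:=1$ and $j_k:=i_k-i_{k-1}$ for $k\in[r]$. Then $j_1\ge0$ and
$j_2,\ldots,j_r\ge2$, and these numbers add up to $n$. Define
\begin{align*}
m_{I,\ell}&:=\min\{x\in I\cup\{n+1\}\mid x\ge\ell\}-\ell
\qquad\text{for }\ell\in[n],\\
z_I&:=h_{j_1}z_{j_2}z_{j_3}\cdots z_{j_r},
\qquad\qquad c_I^\lambda:=\langle s_\lambda,z_I\rangle .
\end{align*}

These data satisfy a recursion. For the empty set, we have
\begin{equation}\label{eq.empty}
z_\varnothing=h_n\qquad\text{and}\qquad m_{\varnothing,\ell}=n+1-\ell .
\end{equation}
The lacunar subsets of $[n-1]$ with a given largest element $i\in[n-1]$ are the
sets $I=J\cup\{i\}$, where $J$ ranges over the lacunar subsets of $[i-2]$. For
these sets, the definitions give
\begin{equation}\label{eq.rec}
z_I=z_J^{(i-1)}z_{n+1-i}
\qquad\text{and}\qquad
m_{I,\ell}=
\begin{cases}
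m_{J,\ell}^{(i-1)}, & \text{if }\ell<i;\\
0, & \text{if }\ell=i;\\
n+1-\ell, & \text{if }\ell>i.
\end{cases}
\end{equation}

\subsection{Some $S_n$-representation theory}

All modules are left modules. We write $\cH_p$ for the trivial representation of
$S_p$ of rank $1$. If $U_1,\ldots,U_r$ are representations of
$S_{p_1},\ldots,S_{p_r}$, then their \emph{induction product} is
\[
U_1*\cdots*U_r:=
\Ind_{S_{p_1}\times\cdots\times S_{p_r}}^{S_{p_1+\cdots+p_r}}
(U_1\otimes\cdots\otimes U_r),
\]
where the factors $S_{p_k}$ permute consecutive intervals. Apart from Frobenius
reciprocity, we use two textbook facts.

\begin{enumerate}
\item \emph{The Frobenius characteristic} \cite[\S 7.3]{Fulton}. Each
finite-dimensional complex representation $U$ of $S_p$ has a characteristic
$\ch U\in\Lambda$, homogeneous of degree $p$. It is additive on short exact
sequences, turns induction products into products, and satisfies
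\[
\ch\cS^\lambda=s_\lambda,\qquad \ch\cH_p=h_p,\qquad
\langle\ch U,\ch U'\rangle=\dim\Hom_{S_p}(U,U').
\]

\item \emph{The standard basis theorem} (\cite[\S 8]{James} for fields,
\cite[Chapter 5]{sga} for commutative rings). The standard polytabloids form a
basis of the Specht module $\cS^\lambda=\cS^\lambda_\kk$ over $\kk$. Hence
$\cS^\lambda_\kk\cong\kk\otimes_\ZZ\cS^\lambda_\ZZ$ as representations of $S_n$.
\end{enumerate}

An \emph{$S_n$-lattice} is a $\ZZ[S_n]$-module $V$ that is free of finite rank as
an abelian group. We then put $\ch V:=\ch(\CC\otimes_\ZZ V)$.

\section{The Specht module spectrum}\label{sec.spec}

\subsection{The theorem}

For a field $\kk$, the following is \cite[Theorem 4.3]{Gri}.

\begin{theorem}\label{thm.eigs}
Let $\lambda$ be a partition of $n$, and let $\omega_1,\ldots,\omega_n\in\kk$.
Let $L$ be the endomorphism by which $\omega_1t_1+\cdots+\omega_nt_n$ acts on
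$\cS^\lambda$. Let $\mathcal{L}$ be the set of all lacunar $I\subseteq[n-1]$ with
$c_I^\lambda\ne0$, and put
$\omega_I:=\omega_1m_{I,1}+\cdots+\omega_nm_{I,n}$. Then:
\begin{enumerate}
\item[\textbf{(a)}] The characteristic polynomial of $L$ is
$\prod_{I\in\mathcal{L}}(x-\omega_I)^{c_I^\lambda}$. Over a field, the
eigenvalues of $L$ are thus the $\omega_I$ for $I\in\mathcal{L}$, with algebraic
multiplicities $c_I^\lambda$ (to be added when eigenvalues coincide).
\item[\textbf{(b)}] If $\kk$ is a field and the $\omega_I$ for $I\in\mathcal{L}$
are distinct, then $L$ is diagonalizable.
\item[\textbf{(c)}] We have
$\prod_{I\in\mathcal{L}}(L-\omega_I\operatorname{id})=0$.
\end{enumerate}
\end{theorem}

The statement that we prove by induction is the following.

\begin{theorem}\label{thm.filt}
Every $S_n$-lattice $V$ has a filtration by subgroups stable under
$t_1,\ldots,t_n$, with exactly one subquotient $V_I$ for each lacunar
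$I\subseteq[n-1]$, such that:
\begin{enumerate}
\item The group $V_I$ is free of rank $\langle\ch V,z_I\rangle$ (possibly $0$).
\item Each $t_\ell$ acts on $V_I$ as the scalar $m_{I,\ell}$.
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}

For $i\in[n]$, put
\[
\nabla_i:=\sum_{\sigma\in S_{[i,n]}}\sigma\in\ZZ[S_n].
\]
This element commutes with $S_{i-1}$, and $\nabla_n=1$.

\begin{lemma}\label{lem.nabla}\
\begin{enumerate}
\item[\textbf{(a)}] If $1\le i\le\ell\le n$, then
$\nabla_it_\ell=(n+1-\ell)\nabla_i$.
\item[\textbf{(b)}] If $1\le i<n$, then $\nabla_{i+1}t_i=\nabla_i$ and
$\nabla_i\in\ZZ[S_n]\,\nabla_{i+1}$.
\item[\textbf{(c)}] If $1\le\ell\le i<n$, then
\[
\nabla_{i+1}\bigl(t_\ell-t_\ell^{(i-1)}\bigr)=\cyc_{\ell,\ldots,i}\,\nabla_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} The element $t_\ell$ is a sum of $n+1-\ell$ elements of $S_{[i,n]}$.

\textbf{(b)} The cosets $S_{[i+1,n]}\,\sigma$ in $S_{[i,n]}$ are classified by
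$\sigma^{-1}(i)$, which equals $j$ for $\sigma=\cyc_{i,\ldots,j}$. So the addends
of $t_i$ represent each coset once, and $\nabla_{i+1}t_i=\nabla_i$. The second
claim follows by splitting $S_{[i,n]}$ into cosets $\sigma\,S_{[i+1,n]}$ instead.

\textbf{(c)} By \eqref{eq.cyc}, we have
$t_\ell-t_\ell^{(i-1)}=\sum_{j=i}^n\cyc_{\ell,\ldots,j}
=\cyc_{\ell,\ldots,i}\,t_i$.
The cycle $\cyc_{\ell,\ldots,i}\in S_i$ commutes with $\nabla_{i+1}$. Now apply
\textbf{(b)}.
\end{proof}

\begin{lemma}\label{lem.frob}
Let $V$ be an $S_n$-lattice, and let $0\le p<j\le n$. View $\nabla_jV$ as an
$S_p$-lattice. Then, every homogeneous $g\in\Lambda$ of degree $p$ satisfies
\[
\langle\ch(\nabla_jV),g\rangle
=\langle\ch V,\;g\,h_1^{j-1-p}h_{n+1-j}\rangle .
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that $g=\ch U$ for a complex representation $U$ of
$S_p$. The complexification of $\nabla_jV$ is the space of
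$S_{[j,n]}$-invariants in $\CC\otimes V$. So the left side is the dimension of
$\Hom_{S_p\times S_{[j,n]}}(U,\CC\otimes V)$, where $S_{[j,n]}$ acts trivially on
$U$. By Frobenius reciprocity, this space is isomorphic to
\[
\Hom_{S_n}\bigl(U*\underbrace{\cH_1*\cdots*\cH_1}_{j-1-p\text{ factors}}
*\,\cH_{n+1-j},\ \CC\otimes V\bigr),
\]
whose dimension is the right side.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{thm.filt}]
We use strong induction on $n$. For $n=0$, take $V_\varnothing=V$. Now let
$n\ge1$, and put
\[
K_i:=\{v\in V\mid\nabla_iv=0\}\qquad\text{for }i\in[n].
\]
Lemma \ref{lem.nabla} \textbf{(b)} gives
$V\supseteq K_1\supseteq K_2\supseteq\cdots\supseteq K_n=0$. Each $K_i$ is stable
under $S_{i-1}$. By Lemma \ref{lem.nabla} \textbf{(a)} and \textbf{(c)}, we have
\begin{align}
\bigl(t_\ell-(n+1-\ell)\bigr)V&\subseteq K_i
&&\text{for }i\le\ell;\label{eq.high}\\
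\bigl(t_\ell-t_\ell^{(i-1)}\bigr)K_i&\subseteq K_{i+1}
&&\text{for }\ell\le i<n.\label{eq.low}
\end{align}
In particular, each $K_i$ is stable under each $t_\ell$.

\emph{The top layer.} Put $V_\varnothing:=V/K_1\cong\nabla_1V$. This group is
free, being a subgroup of $V$, and its rank is $\langle\ch V,h_n\rangle$ by Lemma
\ref{lem.frob} (with $p=0$ and $j=1$). By \eqref{eq.high}, each $t_\ell$ acts on
it as $n+1-\ell$. In view of \eqref{eq.empty}, these are properties 1 and 2 for
$I=\varnothing$.

\emph{The other layers.} Fix $i\in[n-1]$, and put $W:=K_i/K_{i+1}$. Since
$V/K_j\cong\nabla_jV$ for each $j$, we have an exact sequence of
$\ZZ[S_{i-1}]$-modules
\[
0\to W\to\nabla_{i+1}V\to\nabla_iV\to0 .
\]
Thus $W$ is an $S_{i-1}$-lattice. By Lemma \ref{lem.frob}, every homogeneous
$g\in\Lambda$ of degree $i-1$ satisfies
\begin{equation}\label{eq.chW}
\langle\ch W,g\rangle
=\langle\ch V,\;g\,(h_1h_{n-i}-h_{n+1-i})\rangle
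=\langle\ch V,\;g\,z_{n+1-i}\rangle .
\end{equation}
Moreover, \eqref{eq.low} and \eqref{eq.high} (the latter with $i+1$ in place of
$i$) show that
\begin{equation}\label{eq.act}
t_\ell\text{ acts on }W\text{ as }
\begin{cases}
t_\ell^{(i-1)}, & \text{if }\ell<i;\\
0, & \text{if }\ell=i;\\
n+1-\ell, & \text{if }\ell>i.
\end{cases}
\end{equation}

The induction hypothesis gives a filtration of $W$ with one subquotient $W_J$ for
each lacunar $J\subseteq[i-2]$. By \eqref{eq.act}, this filtration is stable
under all of $t_1,\ldots,t_n$. For $I=J\cup\{i\}$, put $V_I:=W_J$. By
\eqref{eq.chW} and \eqref{eq.rec}, this group is free of rank
$\langle\ch W,z_J^{(i-1)}\rangle=\langle\ch V,z_I\rangle$. By \eqref{eq.act} and
\eqref{eq.rec}, each $t_\ell$ acts on it as $m_{I,\ell}$.

So the layer $K_i/K_{i+1}$ accounts for exactly the lacunar sets with largest
element $i$. Refining the chain $V\supseteq K_1\supseteq\cdots\supseteq K_n$ by
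the filtrations of its layers completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.eigs}]
Apply Theorem \ref{thm.filt} to $V=\cS^\lambda_\ZZ$, for which
$\langle\ch V,z_I\rangle=c_I^\lambda$. Lift bases of the subquotients to a basis
of $V$, starting at the bottom of the filtration. This gives a basis of
$\kk\otimes_\ZZ V\cong\cS^\lambda$ as well. In this basis, $L$ is
block-upper-triangular with one diagonal block for each $I\in\mathcal{L}$, namely
$\omega_I$ times the identity matrix of size $c_I^\lambda$. This proves
\textbf{(a)}.

If the $k$-th block belongs to $I$, then $L-\omega_I\operatorname{id}$ maps the
span of the first $k$ blocks of basis vectors into the span of the first $k-1$.
Applying these commuting operators in turn, from the last block to the first, we
obtain \textbf{(c)}. Under the assumptions of \textbf{(b)}, part \textbf{(c)}
shows that $L$ is annihilated by a product of distinct linear factors. Hence $L$
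is diagonalizable.
\end{proof}

\begin{example}
Let $n=3$, and realize $V=\cS^{(2,1)}_\ZZ$ as the zero-sum vectors in $\ZZ^3$,
with basis $u=e_2-e_3$ and $v=e_1-e_2$. Then $K_1=V$ and $K_2=\ZZ u$. We have
\[
t_1u=u,\qquad t_2u=0,\qquad t_1v=u,\qquad t_2v=2v+u,\qquad t_3=1.
\]
So $(t_1,t_2,t_3)$ acts on $K_2/K_3$ by $(1,0,1)$ and on $K_1/K_2$ by $(0,2,1)$.
These are the tuples $(m_{I,1},m_{I,2},m_{I,3})$ for $I=\{2\}$ and $I=\{1\}$.
\end{example}

\section{The Fibonacci filtration}\label{sec.fib}

\subsection{The theorem}

Let $\cA:=\kk[S_n]$. For a set $I$ of integers, write $I-1:=\{x-1\mid x\in I\}$.
For a lacunar $I\subseteq[n-1]$, put
\[
I':=[n-1]\setminus\bigl(I\cup(I-1)\bigr),\qquad
F(I):=\{a\in\cA\mid as_j=a\text{ for all }j\in I'\}.
\]
Each $F(I)$ is a left ideal. List the lacunar subsets of $[n-1]$ as
$Q_1,\ldots,Q_N$ in any order in which their sums of elements $\ssum Q_d$ weakly
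increase. The \emph{Fibonacci filtration} consists of the left ideals
\[
F_d:=F(Q_1)+\cdots+F(Q_d)\qquad(0\le d\le N).
\]
We have $F_N=\cA$, since $I=\{n-1,n-3,\ldots\}\cap[n-1]$ satisfies
$I'=\varnothing$.

Let $\cN_p=\kk^p$ be the permutation representation of $S_p$, and let $\cZ_p$ be
its quotient by the span of $(1,1,\ldots,1)$. With $j_1,\ldots,j_r$ as in
Subsection \ref{subsec.lac}, put
\[
M_I:=\cH_{j_1}*\cZ_{j_2}*\cZ_{j_3}*\cdots*\cZ_{j_r}.
\]
The following is \cite[Theorem 3.3]{Gri}.

\begin{theorem}\label{thm.fib}
For each $d\in[N]$, we have $F_d/F_{d-1}\cong M_{Q_d}$ as representations of
$S_n$ over $\kk$.
\end{theorem}

\subsection{Lemmas on $F(I)$}

\begin{lemma}\label{lem.shift}
Let $I\subseteq[n-1]$ be lacunar, and let $p\in I$. Then, some lacunar
$J\subseteq[n-1]$ satisfies $\ssum J<\ssum I$ and $J'\subseteq I'\cup\{p\}$.
\end{lemma}

\begin{proof}
Let $R=\{p,p-2,\ldots,p-2e\}$ be the longest progression of this form inside $I$.
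Obtain $J$ from $I$ by lowering each element of $R$ by $1$ and discarding $0$ if
it appears. Then $\ssum J<\ssum I$, and $J$ is lacunar because
$p-2e-2\notin I$. Every positive element of $R-1$ lies in $J$, and every element
of $R\setminus\{p\}$ lies in $J-1$. So $J\cup(J-1)$ contains all positive
elements of $I\cup(I-1)$ other than $p$.
\end{proof}

\begin{lemma}\label{lem.surj}
For each $d\in[N]$, there is a surjective $\cA$-linear map
$M_{Q_d}\to F_d/F_{d-1}$.
\end{lemma}

\begin{proof}
Put $I:=Q_d$, and use the notation of Subsection \ref{subsec.lac}. Let
$B_k:=[i_{k-1},i_k-1]$ and $Y:=S_{B_1}\times\cdots\times S_{B_r}$. The $s_j$ with
$j\in I'$ generate the subgroup $\Gamma$ of $Y$ that fixes each of
$i_1,\ldots,i_{r-1}$. Hence $F(I)$ is spanned by the sums of the cosets
$\sigma\Gamma$ in $S_n$, and any one of these sums generates it as a left ideal.

For $\mathbf{p}=(p_2,\ldots,p_r)\in B_2\times\cdots\times B_r$, let
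$a_{\mathbf{p}}$ be the sum of all $\sigma\in Y$ such that
$\sigma(i_{k-1})=p_k$ for all $k\in[2,r]$. This is one of these coset sums, and
$\tau a_{\mathbf{p}}=a_{\tau\mathbf{p}}$ for $\tau\in Y$. Indexing the standard
basis of $\cN_{j_k}$ by $B_k$, we obtain a $Y$-equivariant linear map
\[
\cH_{j_1}\otimes\cN_{j_2}\otimes\cdots\otimes\cN_{j_r}\to F_d/F_{d-1},\qquad
1\otimes e_{p_2}\otimes\cdots\otimes e_{p_r}\mapsto a_{\mathbf{p}}+F_{d-1}.
\]
Its image generates the $\cA$-module $F_d/F_{d-1}$, since $F_d=F_{d-1}+F(I)$.

Fix $k\in[2,r]$, and sum $a_{\mathbf{p}}$ over $p_k\in B_k$ while keeping the
other entries fixed. This removes the condition on $\sigma(i_{k-1})$. Since
$s_{i_{k-1}}\in S_{B_k}$, the result is an element of $F(I)$ that is also fixed
under right multiplication by $s_{i_{k-1}}$. By Lemma \ref{lem.shift}, it lies in
some $F(J)$ with $\ssum J<\ssum I$, and hence in $F_{d-1}$. Our map therefore
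factors through $\cH_{j_1}\otimes\cZ_{j_2}\otimes\cdots\otimes\cZ_{j_r}$. The
universal property of induction now gives the required surjection.
\end{proof}

\subsection{Proof of Theorem \ref{thm.fib}}

\begin{proof}[Proof of Theorem \ref{thm.fib}]
Each $\cZ_p$ with $p\ge2$ is free of rank $p-1$ over $\kk$. So each $M_I$ is
free, of a rank $\rho_I$ that does not depend on $\kk$. Over $\CC$, we have
$\cN_p\cong\cH_1*\cH_{p-1}$, so that $\ch\cZ_p=z_p$ and $\ch M_I=z_I$. Thus
$\rho_I=\langle\ch\ZZ[S_n],z_I\rangle$. Applying Theorem \ref{thm.filt} to
$V=\ZZ[S_n]$, we conclude that $\sum_I\rho_I=n!$.

For each $d\in[N]$, take a basis of $M_{Q_d}$, apply the surjection of Lemma
\ref{lem.surj}, and lift the images to a family $X_d$ in $F_d$. Then
$X_1,\ldots,X_d$ together span $F_d$. In particular, the $n!$ members of
$X_1,\ldots,X_N$ span the free module $\cA$ of rank $n!$. They therefore form a
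basis, since a square matrix over $\kk$ with a one-sided inverse has invertible
determinant. Hence $X_d$ is linearly independent modulo $F_{d-1}$. This means
that the surjection $M_{Q_d}\to F_d/F_{d-1}$ is injective.
\end{proof}

\section{Final remarks}

The basis in the proof of Theorem \ref{thm.eigs} is defined over $\ZZ$ and does
not depend on $\omega_1,\ldots,\omega_n$. So it triangularizes every
noncommutative polynomial $P(t_1,\ldots,t_n)$ on $\cS^\lambda$, over every
commutative ring. The diagonal entries are the $P(m_{I,1},\ldots,m_{I,n})$, each
repeated $c_I^\lambda$ times.

The filtration in Theorem \ref{thm.filt} orders the lacunar sets by comparing
their largest elements first. The auxiliary filtration in
\cite[Theorem 4.4]{Gri} orders them by their sums instead. The eigenvalues do not
depend on this choice, but it is the order by largest elements that makes the
induction possible.

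\end{document}
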